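# Two-dimensional unipotent quotients of acyclic varieties are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a unipotent group act on a smooth complex affine variety $X$, of any dimension, with two-dimensional algebraic quotient $S$. We prove that if $H_1(X)=H_2(X)=H_3(X)=0$, then $S$ is a smooth acyclic surface and $X\to S$ is faithfully flat. Kaliman and Saveliev proved smoothness for contractible threefolds, using gauge theory. Our proof uses neither gauge theory nor a hypothesis on $\pi_1(X)$. It rests on the fact that $H_3(X)$ controls the Sylow subgroups of the local fundamental groups of $S$. For threefolds we also show that the quotient map extends to a finite morphism $X\to S\times\mathbb C$, and we determine its least possible degree.

## 1. Introduction

Varieties are irreducible and complex, and homology has integer coefficients. A *homology plane* is a smooth acyclic affine surface. If a unipotent group $U$ acts on $X=\operatorname{Spec}B$, we write
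$$A=B^U,\qquad S=\operatorname{Spec}A,\qquad \rho:X\to S .$$
We say that the quotient is *two-dimensional* if $A$ has transcendence degree $2$. This holds for every nontrivial $\mathbb C_+$-action on a threefold.

### Known results

Miyanishi [Mi1] proved that $\mathbb C^3/\!/\mathbb C_+\cong\mathbb C^2$. Kaliman and Saveliev [KS] proved that the quotient of a smooth contractible affine threefold by a nontrivial $\mathbb C_+$-action is a smooth contractible surface. They first show that every singular point has type $E_8$. They then exclude $E_8$ by a gauge-theoretic theorem on *simply connected* homology cobordisms.

Surjectivity of $\rho$ is due to Bonnet [Bo] for $\mathbb C^3$, and to Kaliman [Ka] for smooth factorial threefolds with $H_3=0$. The closing remarks of [Ka] and [KS] indicate extensions to *free* unipotent actions on contractible varieties of higher dimension.

Gurjar, Koras, Miyanishi and Russell later proved that a normal contractible affine surface with simply connected smooth locus is smooth [GKMR1]. They also proved, without gauge theory, that a normal acyclic affine surface whose smooth locus is of general type has at most one singular point, which is a cyclic quotient singularity [GKMR2]. See [GKMMR] for further work on quotients of threefolds.

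Such results on the surface alone do not settle the case of acyclic $X$, even in dimension three. The singular surface $x^2+y^3+z^5=0$ is factorial and contractible, and its smooth locus has $H_1=H_2=0$. A different obstruction is needed to exclude it.

### New results

**Theorem A.** *Let a unipotent group act on a smooth affine variety $X$ with two-dimensional quotient $S$. Suppose that $H_1(X)=H_2(X)=0$ and that $H_3(X)$ is finite of odd order, for instance zero. Then:*

1. *$S$ is a homology plane; in particular, it is smooth.*
2. *$\rho$ is faithfully flat and induces an isomorphism $\pi_1(X)\cong\pi_1(S)$.*
3. *$X$ is rational.*

Thus $S$ is contractible exactly when $X$ is simply connected, and the theorem of [KS] is the simply connected three-dimensional case. The action need not be free. Every homology plane occurs as a quotient, since one can take $X=S\times\mathbb C^{n-2}$. None of the three homological hypotheses can be omitted (§4).

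The main new ingredient is the following.

**Theorem B.** *Let a unipotent group act on a smooth factorial affine variety $X$ with two-dimensional quotient $S$. Suppose that $H_3(X)$ is finite. Then $\rho$ is surjective and $S$ has at worst quotient singularities. For every prime $p$ not dividing $|H_3(X)|$, all local fundamental groups of $S$ have cyclic Sylow $p$-subgroups.*

For threefolds we can say more about $\rho$. Let $D$ be the locally nilpotent derivation of a nontrivial $\mathbb C_+$-action, and put $B_k=\ker D^{k+1}$. For an irreducible curve $C\subset S$, let $d(C)$ be the number of connected components of the fibre over a general point of $C$. All but finitely many of these numbers equal $1$.

**Theorem C.** *Let $X$ be a smooth factorial affine threefold with $H_3(X)=0$, for instance an acyclic one, with a nontrivial $\mathbb C_+$-action. Put $N=\operatorname{lcm}_C d(C)$. Then there is $w\in B_N$ such that*
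$$B=\bigoplus_{k\ge0}B_{N-1}\,w^k .$$
*The morphism $(\rho,w):X\to S\times\mathbb C$ is finite of degree $N$, and the degree of every finite $S$-morphism $X\to S\times\mathbb C$ is divisible by $N$. If $X$ is acyclic, then $(\rho,w)$ is flat and $B$ is a free $A$-module.*

For $X=\mathbb C^3$, Freudenburg's Freeness Conjecture [Fr] asserts that $B$ has an $A$-basis with one element of each $D$-degree. A proof was announced in [Da], although the later paper [DL] still treats the statement as a conjecture. We neither use nor prove it, and we claim no priority for freeness when $X=\mathbb C^3$.

The comparison of Gysin sequences in §2 follows Kaliman [Ka, §3]. The use of transversal surface germs, and the computation of the homology of the links, follow [KS]. The divisibility argument of §3 and the construction of §5 are, to my knowledge, new.

### Standard facts

We use the following.

* **(F1)** If $B$ is a normal affine domain and $K\subset\operatorname{Frac}B$ is a subfield of transcendence degree at most $2$ over $\mathbb C$, then $B\cap K$ is finitely generated [Za].
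* **(F2)** An affine variety of dimension $k$, possibly singular, has the homotopy type of a CW complex of dimension at most $k$ [Ha]. Hence its $H_k$ is torsion-free and its higher homology vanishes.
* **(F3)** If a normal surface germ is the image of a smooth surface germ under a finite map, then it is isomorphic to $(\mathbb C^2,0)/G$, where $G\subset GL_2(\mathbb C)$ is finite and acts freely off the origin. The group $G$ is the local fundamental group ([Br]; see also [KS, Lemma 2.4]).

## 2. The quotient map

In this section $X$ is a smooth factorial affine variety of dimension $n$, and the unipotent group $U$ acts with two-dimensional quotient.

**Lemma 2.1.**

1. *$A$ is a finitely generated factorial domain, and its prime elements remain prime in $B$.*
2. *Every nonempty fibre of $\rho$ has pure dimension $n-2$.*
3. *There is a nonzero $f\in A$ such that $B_f$ is a polynomial ring over $A_f$.*

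*Proof.* (1) The ring $A$ is an intersection of kernels of locally nilpotent derivations. It is therefore factorially closed: every divisor in $B$ of a nonzero element of $A$ lies in $A$. This gives the assertions on factorization. Since $A=B\cap\operatorname{Frac}A$, finite generation follows from (F1).

(2) Components of fibres have dimension at least $n-2$. Suppose that a prime divisor $\{b=0\}$, with $b\in B$ prime, lies in $\rho^{-1}(s)$. Then $b$ divides every element of the maximal ideal $\mathfrak m_s\subset A$. So $b\in A$ and $\mathfrak m_s\subset bA$. This is impossible, because $\mathfrak m_s$ has height $2$.

(3) We prove this for all affine domains $B$, by induction on $\dim U$. Choose a central subgroup $\mathbb C_+\subset U$, with derivation $D$. If $D=0$, pass to $U/\mathbb C_+$. Otherwise $D(B)\cap\ker D$ is a nonzero $U$-submodule, so it contains a nonzero invariant $f=Dr$. Then $B_f=(\ker D)_f[r]$ is a polynomial ring in $r$. Apply the induction hypothesis to the action of $U/\mathbb C_+$ on the affine domain $(\ker D)_f$. ∎

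Fix a squarefree $f$ as in (3). We are free to add prime factors to it. Put
$$\Gamma=\{f=0\}\subset S,\qquad E=\rho^{-1}(\Gamma),\qquad V=S\setminus\Gamma .$$
Then $X\setminus E\cong V\times\mathbb C^{n-2}$, so $V$ is a smooth affine surface. By Lemma 2.1, $f$ is a reduced equation of $E$. Over each irreducible component of $\Gamma$ there is exactly one component of $E$, and it dominates that component of $\Gamma$.

Choose a finite set $F\subset\Gamma$ containing the singular points of $S$ and of $\Gamma$. Put
$$W=\rho^{-1}(F)\cup\operatorname{Sing}E,$$
$$X^\circ=X\setminus W,\quad E^\circ=E\setminus W,\quad S^\circ=S\setminus F,\quad \Gamma^\circ=\Gamma\setminus F .$$
The normal bundles of the smooth divisors $E^\circ\subset X^\circ$ and $\Gamma^\circ\subset S^\circ$ are both trivialized by $df$. Hence $\rho$ induces a commutative diagram of Gysin sequences:
$$
\begin{array}{ccccccccccccc}
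0&\to&H_3(X^\circ)&\xrightarrow{g_X}&H_1(E^\circ)&\to&H_2(V)&\to&H_2(X^\circ)&\to&H_0(E^\circ)&\to&H_1(V)\\
&&\downarrow&&\downarrow&&\|&&\downarrow&&\downarrow{\scriptstyle\cong}&&\|\\
0&\to&H_3(S^\circ)&\xrightarrow{g_S}&H_1(\Gamma^\circ)&\to&H_2(V)&\to&H_2(S^\circ)&\to&H_0(\Gamma^\circ)&\to&H_1(V).
\end{array}\tag{1}
$$
Here we identified $H_*(X\setminus E)$ with $H_*(V)$ and used $H_3(V)=0$. The maps $g_X$ and $g_S$ intersect a cycle with the divisor.

**The group $H_3(S^\circ)$.** For $s\in F$, let $\Sigma_s$ be the link of $s$ in $S$. It is a connected closed oriented $3$-manifold, since $S$ is normal. By (F2), $H_3(S^\circ)\cong H_4(S,S^\circ)$, so the classes $[\Sigma_s]$ form a basis of $H_3(S^\circ)$. If $\gamma_1,\dots,\gamma_r$ are small positive loops around $s$ in the analytic branches of $\Gamma$ at $s$, then
$$g_S[\Sigma_s]=\gamma_1+\dots+\gamma_r .$$

**The group $H_3(X^\circ)$.** We have $H_k(X,X^\circ)\cong H_c^{2n-k}(W)$, and $\dim W\le n-2$. Therefore
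$$H_k(X^\circ)\cong H_k(X)\qquad(k\le2).\tag{2}$$
For each $(n-2)$-dimensional component $L$ of $W$, choose a small complex $2$-ball $P_L\subset X$ that is transversal to $L$ at a general point $x_L$ and meets $W$ only there. These balls generate $H_4(X,X^\circ)$. So the classes $[\partial P_L]$ generate the kernel of $H_3(X^\circ)\to H_3(X)$.

If $L\subset\rho^{-1}(s)$ with $s\in F$, we say that $L$ *lies over* $s$. The germ $(P_L,x_L)\to(S,s)$ is then finite, of some degree $N_L\ge1$, and
$$\rho_*[\partial P_L]=N_L[\Sigma_s].$$
For any other $L$, the ball $P_L$ maps into $S^\circ$, so $\rho_*[\partial P_L]=0$.

**Lemma 2.2.** *Suppose that $H_3(X)$ has finite order $h$. Let $s\in F$, and let $\beta\in H_1(E^\circ)$ satisfy $\rho_*\beta=M(\gamma_1+\dots+\gamma_r)$ for an integer $M$. Then there are integers $k_L$ such that*
$$h\beta=\sum_L k_L\,g_X[\partial P_L]\qquad\text{and}\qquad hM=\sum_{L\text{ over }s}k_LN_L .$$

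*Proof.* We have $\rho_*\beta=g_S(M[\Sigma_s])$, so by (1) the image of $\beta$ in $H_2(V)$ is zero. Thus $\beta=g_X(\alpha)$ for some $\alpha\in H_3(X^\circ)$. Since $g_S$ is injective, $\rho_*\alpha=M[\Sigma_s]$.

The class $h\alpha$ vanishes in $H_3(X)$, so $h\alpha=\sum k_L[\partial P_L]$. Applying $g_X$ gives the first formula. Applying $\rho_*$ and taking the coefficient of $[\Sigma_s]$ gives the second. ∎

## 3. Proof of Theorem B

Let $s\in S$ be arbitrary, and choose $f$ and $F$ so that $s\in F$. Put $h=|H_3(X)|$, fix a prime $p\nmid h$, and write $v_p$ for the $p$-adic valuation.

Each component of $\Gamma^\circ$ is dominated by a component of $E^\circ$. Hence $\rho_*H_1(E^\circ)$ has finite index in $H_1(\Gamma^\circ)$. For each branch of $\Gamma$ at $s$ we may therefore define a positive integer $\delta_j$ by
$$\{m\in\mathbb Z:\ m\gamma_j\in\rho_*H_1(E^\circ)\}=\delta_j\mathbb Z .$$
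Lemma 2.2 applies with $M=\operatorname{lcm}(\delta_1,\dots,\delta_r)$, and gives
$$hM=\sum_{L\text{ over }s}k_LN_L .$$
The left side is nonzero, so some $L$ lies over $s$. This proves that $\rho$ is surjective. Moreover $v_p(hM)=\max_jv_p(\delta_j)$, so we can choose $L$ over $s$ and an index $j$ with
$$v_p(N_L)\le v_p(\delta_j).\tag{3}$$

By (F3), applied to $P_L\to S$, we have $(S,s)\cong(\mathbb C^2,0)/G$, with $G$ acting freely off the origin. A punctured complex $2$-ball is simply connected. So $P_L\setminus\{x_L\}\to S$ lifts to $\mathbb C^2\setminus\{0\}$, and the lift extends to a finite germ
$$\lambda:(P_L,x_L)\to(\mathbb C^2,0).$$
If $e$ is the degree of $\lambda$, then
$$N_L=e\,|G|.\tag{4}$$

Let $C\subset(\mathbb C^2,0)$ be an irreducible curve germ lying over the $j$-th branch of $\Gamma$, and let $G_C\subset G$ be its stabilizer. The group $G_C$ acts faithfully on the normalization of $C$, which is a smooth curve germ. Hence **$G_C$ is cyclic**. The map from $C$ to the $j$-th branch of $\Gamma$ has degree $|G_C|$.

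Write the divisor $\lambda^*C$ as $\sum_k m_kC_k$ with $C_k$ irreducible, and let $e_k$ be the degree of $C_k\to C$. The projection formula $\lambda_*\lambda^*C=eC$ gives $\sum m_ke_k=e$.

Since $P_L\cap W=\{x_L\}$, each punctured branch $C_k\setminus\{x_L\}$ lies in $E^\circ$. A small loop in it is mapped by $\rho$ to $e_k|G_C|\gamma_j$. Thus $\delta_j$ divides $e_k|G_C|$ for every $k$, and consequently
$$\delta_j\ \text{ divides }\ e\,|G_C|.\tag{5}$$

Combining (3), (4) and (5), we obtain
$$v_p(e|G|)\le v_p(\delta_j)\le v_p(e|G_C|).$$
So the cyclic subgroup $G_C$ has index prime to $p$ in $G$. It therefore contains a Sylow $p$-subgroup of $G$. ∎

## 4. Proof of Theorem A

**$X$ is factorial.** This is Fujita's argument [Fu]. Let $\overline X$ be a smooth projective completion with divisorial boundary. Since $H_1(X)=0$, we have $H^1(\overline X,\mathcal O)=0$, so $\operatorname{Pic}\overline X$ embeds in $H^2(\overline X)$. Since $H^2(X)=0$, the boundary components generate $H^2(\overline X)$. Hence $\operatorname{Pic}X=0$, and §§2–3 apply.

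**$S$ is acyclic and its links are homology spheres.** By (2), $H_1(X^\circ)=H_2(X^\circ)=0$. The four lemma, applied to (1), shows that $H_2(X^\circ)\to H_2(S^\circ)$ is onto. The map $H_1(X^\circ)\to H_1(S^\circ)$ is also onto, because $H_1(V)\to H_1(S^\circ)$ is. Hence
$$H_1(S^\circ)=H_2(S^\circ)=0 .$$
We have $H_k(S,S^\circ)=\bigoplus_{s\in F}\widetilde H_{k-1}(\Sigma_s)$ and $H_3(S)=0$. The exact sequence of the pair $(S,S^\circ)$ now gives
$$H_1(S)=0,\qquad H_2(\Sigma_s)=0,\qquad H_2(S)\cong\bigoplus_{s\in F}H_1(\Sigma_s).$$
By Poincaré duality, each $H_1(\Sigma_s)$ is finite. But $H_2(S)$ is torsion-free by (F2). So $H_2(S)=0$, and $H_1(\Sigma_s)=0$ for all $s\in F$.

**$S$ is smooth.** Let $s\in F$. By Theorem B with $p=2$, we have $(S,s)\cong(\mathbb C^2,0)/G$, where $G=\pi_1(\Sigma_s)$ has cyclic Sylow $2$-subgroups. Since $H_1(\Sigma_s)=0$, the group $G$ is perfect, and so it lies in $SL_2(\mathbb C)$.

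The only nontrivial perfect finite subgroup of $SL_2(\mathbb C)$ is the binary icosahedral group. Its Sylow $2$-subgroups are quaternion groups of order $8$, which are not cyclic. Hence $G=1$. This proves (1).

**The remaining assertions.** The morphism $\rho$ is surjective by Theorem B. It is an equidimensional morphism of smooth varieties, hence flat.

The groups $\pi_1(X)$ and $\pi_1(S)$ are the quotients of $\pi_1(X\setminus E)\cong\pi_1(V)$ by the normal subgroups generated by the meridians of the components of $E$ and of $\Gamma$, respectively. These components correspond bijectively, and $\rho$ maps meridians to meridians because $f$ is reduced on $X$. This proves (2).

Homology planes are rational [GS], and $X$ is birational to $S\times\mathbb C^{n-2}$. This proves (3). ∎

The applications in [KS] extend as follows.

**Corollary 4.1.** *Assume the hypotheses of Theorem A.*

1. *Suppose that there is a dominant morphism $Y\times\mathbb C\to X$ whose composite with $\rho$ is nonconstant on some line $\{y\}\times\mathbb C$. Then $S\cong\mathbb C^2$. This applies if $X$ is dominated by the product of a curve and an affine space, or if some $\mathbb C_+$-action on $X$ does not fix $A$ pointwise.*
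2. *If $\dim X=3$ and $U=\mathbb C_+$ acts freely, then $X\cong S\times\mathbb C$, and the action is by translation on the second factor.*

*Proof.* (1) Choose $y_1\in Y$ whose line has a curve as its image in $S$. Choose $y_2\in Y$ whose line is not mapped into the closure of that curve. Let $Y'$ be the normalization of an irreducible curve through $y_1$ and $y_2$. Then $Y'\times\mathbb C\to S$ is dominant, so $\bar\kappa(S)=-\infty$. A homology plane with $\bar\kappa=-\infty$ is isomorphic to $\mathbb C^2$, by the theorem of Fujita, Miyanishi and Sugie (see [Mi2]).

(2) Kaliman [Ka, Theorem 5.4(ii)] proves this for smooth factorial affine threefolds with $H_2=H_3=0$, provided that $S$ is smooth. Here $H_3(X)=0$ by (F2), and $S$ is smooth by Theorem A. ∎

### None of the three hypotheses can be omitted

Each of the following smooth affine threefolds violates exactly one of the homological hypotheses of Theorem A, and has a singular $\mathbb C_+$-quotient.

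* **$H_1$.** Let $X=(\{xy=z^2-1\}\times\mathbb C_v)/\pm1$, where $-1$ changes the sign of all four coordinates. Then $X\simeq\mathbb{RP}^2$. The derivation $x\partial_z+2z\partial_y$ descends to $X$, with kernel $\mathbb C[x^2,xv,v^2]$.
* **$H_2$.** Let $X=(\{ad-bc=1\}\times\mathbb C_v)/\mathbb C^*$, where $a,b,c,d,v$ have weights $1,-1,1,-1,-2$. This is a line bundle over $SL_2/\mathbb C^*\simeq S^2$. The derivation $v(a\partial_b+c\partial_d)$ descends to $X$, with kernel $\mathbb C[a^2v,acv,c^2v]$.
* **$H_3$.** Let $X=SL_2(\mathbb C)/I$, where $I$ is the binary icosahedral group. It is homotopy equivalent to the Poincaré homology sphere. Its quotient by the left action of the upper unitriangular group is the $E_8$ surface $\mathbb C^2/I$.

## 5. Proof of Theorem C

We determine the leading coefficient that $w$ must have, construct elements with that leading coefficient locally on $S$, and finish by division with remainder. The hypothesis $H_3(X)=0$ is used only in Step 3.

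Dividing $D$ by an element of $A$ changes neither $A$ nor the $B_k$. So we may assume that $D$ is nonzero modulo every prime element of $A$. Choose $b_0\in B$ with $0\ne Db_0\in A$. Let $f=\prod f_i$ be the product of the distinct prime factors of $Db_0$, and put $t=b_0/Db_0$. Then
$$Dt=1,\qquad B_f=A_f[t],$$
and $B_k$ consists of the elements of $B$ of degree at most $k$ in $t$. We use the notation of §2, and put $\Gamma_i=\{f_i=0\}$.

The derivation $D$ induces a nonzero locally nilpotent derivation of the domain $B/f_iB$. Its kernel $R_i$ is algebraic over $A/f_iA$. After inverting a suitable nonzero element of $A/f_iA$, the ring $B/f_iB$ therefore becomes a polynomial ring over the localization of $R_i$, in a variable $u$ with $Du=1$.

Enlarging $F$, we may thus assume that $W=\rho^{-1}(F)$ and
$$E^\circ\cong Z^\circ\times\mathbb C,$$
where $\mathbb C_+$ acts by translation and $Z^\circ\to\Gamma^\circ$ is finite étale. The part $Z_i^\circ$ over $\Gamma_i$ is connected, of degree $d_i=d(\Gamma_i)$. We have $N=\operatorname{lcm}_i d_i$, and we put $m_i=N/d_i$. Note that $\rho$ is a submersion along $E^\circ$.

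### Step 1. Charts over $\Gamma^\circ$

Let $y\in\Gamma_i\setminus F$, and let $\mathcal O$ be the ring of holomorphic germs on $S$ at $y$. The fibre over $y$ consists of $d_i$ disjoint lines. Choose a local holomorphic section $\sigma_a$ of $\rho$ through the $a$-th line, for each $a$, and put
$$\alpha_a=t\circ\sigma_a\in\mathcal O[1/f],\qquad \tau_a=t-\alpha_a .$$
The maps $(y',\tau)\mapsto\tau\cdot\sigma_a(y')$ are charts covering the preimage of a neighbourhood of $y$. The fibre coordinate of the $a$-th chart is $\tau_a$.

Call a polynomial $\xi\in\mathcal O[1/f][t]$ **regular at $y$** if $\xi\in\mathcal O[\tau_a]$ for every $a$. Elements of $B$ are regular at $y$.

For $a\ne b$, the function $\alpha_a-\alpha_b$ tends to infinity along $\Gamma$. Indeed, off $\Gamma$ we have $\sigma_a=(\alpha_a-\alpha_b)\cdot\sigma_b$. A finite limit along a sequence tending to $y'\in\Gamma$ would put $\sigma_a(y')$ and $\sigma_b(y')$ in the same orbit, whereas they lie on different lines. So
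$$\varepsilon_{ab}=(\alpha_a-\alpha_b)^{-1}$$
belongs to $\mathcal O$ and vanishes exactly on $\Gamma$. We have
$$\tau_b=\varepsilon_{ab}^{-1}(1+\varepsilon_{ab}\tau_a).\tag{6}$$

The order of vanishing of $\prod_{b\ne a}\varepsilon_{ab}$ along $\Gamma$ does not depend on the choice of sections, since a different choice changes each $\alpha_a$ by a holomorphic function. This order is a locally constant function of the point of $Z_i^\circ$ that represents the $a$-th line. Since $Z_i^\circ$ is connected, it is a constant $\nu_i$. Define
$$c=\prod_i f_i^{\,m_i\nu_i}\in A,\qquad \psi_y=c\prod_{a=1}^{d_i}\tau_a^{m_i}.$$
The polynomial $\psi_y$ has degree $N$ in $t$ and leading coefficient $c$. By (6), for each $a$,
$$\psi_y=(\text{a unit of }\mathcal O)\cdot\tau_a^{m_i}\prod_{b\ne a}(1+\varepsilon_{ab}\tau_a)^{m_i}.$$
Thus $\psi_y$ is regular at $y$, and it has degree exactly $m_i$ on every line over $y$.

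For a Laurent series $\phi\in\mathcal O[1/f]((t^{-1}))$, write $[\phi]_+$ for its polynomial part. This is the same whether we expand in $t$ or in $\tau_a$.

**Lemma 5.1.**

1. *If $\xi$ is regular at $y$ and has degree at least $m_i$ on each line over $y$, then $\deg_t\xi\ge N$.*
2. *The set of Laurent series whose polynomial part is regular at $y$ is stable under multiplication by $\mathcal O[[\tau_a^{-1}]]$, for each $a$.*

*Proof.* (1) The function $\xi$ has at least $d_im_i=N$ isolated zeros on the fibre over $y$, counted with multiplicity. By Rouché's theorem in the charts, these zeros persist in nearby fibres over $V$. On such a fibre, $\xi$ is a nonzero polynomial in $t$.

(2) The set is an $\mathcal O$-module, and only finitely many terms of a multiplier affect the polynomial part of a product. So it suffices to treat multiplication by $\tau_a^{-1}$.

Suppose that $\xi=[\phi]_+$ is regular. Then $\xi(\alpha_a)\in\mathcal O$, and
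$$[\phi/\tau_a]_+=\frac{\xi-\xi(\alpha_a)}{\tau_a}\in\mathcal O[\tau_a].$$
For $b\ne a$, formula (6) shows that the same polynomial equals
$$(\xi-\xi(\alpha_a))\,\varepsilon_{ba}\,(1+\varepsilon_{ba}\tau_b)^{-1}\in\mathcal O[[\tau_b]].$$
Being a polynomial, it lies in $\mathcal O[\tau_b]$. ∎

### Step 2. The sheaf of polynomials of degree at most $N$

Each $B_k$ is a finitely generated $A$-module, because $D^k$ embeds $B_k/B_{k-1}$ in $A$. By Lemma 2.1(1), $B$ is the intersection of its localizations at the height-one primes of $A$. The same then holds for $B_k$, so $B_k$ is reflexive.

Let $\mathcal B$ be the reflexive analytic sheaf on $S$ associated with $B_N$. Over $V$ it is free on $1,t,\dots,t^N$.

**Lemma 5.2.** *Let $y\in\Gamma_i\setminus F$. A polynomial $\xi$ of degree at most $N$ that is regular at $y$ belongs to the stalk $\mathcal B_y$.*

*Proof.* A reflexive module is free at a smooth point of a surface. Choose $\eta_0,\dots,\eta_N\in B_N$ forming a basis near $y$, and write $\xi=\sum c_k\eta_k$ with $c_k\in\mathcal O[1/f]$.

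Since $f_iB\cap B_N=f_iB_N$, the images of the $\eta_k$ in $B/f_iB$ are linearly independent over $A/f_iA$. Hence their restrictions to the fibre over a general point of $\Gamma_i$ are linearly independent over $\mathbb C$.

Suppose that the largest pole order $\ell$ of the $c_k$ along $\Gamma_i$ is positive. Then $f_i^\ell\xi=\sum(f_i^\ell c_k)\eta_k$ vanishes on $E$. This is a nontrivial linear relation on the fibres over general points of $\Gamma_i$ near $y$, a contradiction. ∎

### Step 3. An element of $B_N$ with leading coefficient $c$

The coefficients of $t^N$ in elements of $B_N$ form the ideal $J=D^N(B_N)$ of $A$. We claim that $c\in J$. By faithful flatness, it suffices to show that $c\in J\mathcal O^{\rm an}_{S,s}$ for every $s\in S$. For $s\in V$, use the section $ct^N$ of $\mathcal B$. For $s\in\Gamma^\circ$, use $\psi_s$ and Lemma 5.2.

Now let $s\in F$. Extend $Z^\circ\to\Gamma^\circ$ to a finite morphism $Z\to\Gamma$, with $Z$ a disjoint union of smooth affine curves. For $z\in Z\setminus Z^\circ$, let $\gamma_z$ be a small positive loop around $z$. These loops are linearly independent in $H_1(Z^\circ)=H_1(E^\circ)$, because $Z$ has no compact component. Write $m(z)=m_i$ if $z$ lies in the closure of $Z_i^\circ$, and put
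$$\beta=\sum_{z\text{ over }s}m(z)\gamma_z .$$
Over each branch of $\Gamma_i$ at $s$, the local degrees of $Z$ add up to $d_i$. Hence $\rho_*\beta=N(\gamma_1+\dots+\gamma_r)$. By Lemma 2.2 with $h=1$,
$$\beta=\sum_Lk_L\,g_X[\partial P_L].$$

The class $g_X[\partial P_L]$ is the sum, with multiplicities, of the loops in the branches of the divisor of $f|_{P_L}$. Each such branch maps finitely to a germ $(Z,z)$ with $z$ over $\rho(L)$. Therefore
$$g_X[\partial P_L]=\sum_{z\text{ over }\rho(L)}n_{L,z}\gamma_z,$$
where $n_{L,z}$ is the degree of that divisor over $(Z,z)$. Equivalently, $n_{L,z}$ is the intersection number of $P_L$ with the line $\{z'\}\times\mathbb C$, for $z'\neq z$ near $z$. Comparing coefficients, we get
$$\sum_{L\text{ over }s}k_L\,n_{L,z}=m(z)\qquad\text{for every $z$ over $s$.}\tag{7}$$

Choose a small neighbourhood $\Delta$ of $s$ with $\Delta\cap F=\{s\}$. Shrink the $P_L$ over $s$ so that they are finite over $\Delta$. For $y\in\Delta\setminus\Gamma$, define
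$$p_L(y,t)=\prod_{x\in P_L\cap\rho^{-1}(y)}\bigl(t-t(x)\bigr),$$
counting points with multiplicity. This is a monic polynomial whose coefficients are holomorphic on $\Delta\setminus\Gamma$. Some $k_L$ may be negative, so we expand at $t=\infty$ and put
$$\phi=c\prod_{L\text{ over }s}p_L^{\,k_L},\qquad w_s=[\phi]_+ .$$
The coefficients of $w_s$ are holomorphic on $\Delta\setminus\Gamma$.

Let $y\in(\Gamma_i\cap\Delta)\setminus\{s\}$. Group the points of $P_L$ over a neighbourhood of $y$ according to the line over $y$ that they approach. This gives a factorization $p_L=\prod_ap_{L,a}$, with $p_{L,a}\in\mathcal O[\tau_a]$ monic. If the $a$-th line corresponds to a point of $Z^\circ$ near $z$, then $\deg p_{L,a}=n_{L,z}$. By (7),
$$\prod_Lp_{L,a}^{\,k_L}\in\tau_a^{m_i}\bigl(1+\tau_a^{-1}\mathcal O[[\tau_a^{-1}]]\bigr).$$
Hence
$$\phi\in\psi_y\prod_a\bigl(1+\tau_a^{-1}\mathcal O[[\tau_a^{-1}]]\bigr).$$
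So $w_s$ has degree $N$ and leading coefficient $c$, and it is regular at $y$ by Lemma 5.1(2).

By Lemma 5.2, $w_s$ is a section of $\mathcal B$ over $\Delta\setminus\{s\}$. It extends across $s$, because $\mathcal B$ is reflexive and $S$ is normal. Thus $c\in J\mathcal O^{\rm an}_{S,s}$, which proves the claim.

### Step 4. Division with remainder

Choose $w\in B_N$ with leading coefficient $c$. For $\xi\in B$, let $\deg_i\xi$ be the degree in $u$ of $\xi$ modulo $f_i$, with $\deg_i\xi=-\infty$ if $f_i$ divides $\xi$. This is the degree of $\xi$ on each line over a general point $y\in\Gamma_i$. We have
$$\deg_i\xi<m_i\le\deg_iw\qquad\text{for all }\xi\in B_{N-1}.\tag{8}$$
The first inequality is Lemma 5.1(1). If the second failed, then $w-\psi_y$ would have degree $m_i$ on every line over $y$ and degree less than $N$ in $t$, contrary to the same lemma.

Let $\xi\in B$. Since $c$ is a unit of $A_f$, we can write $\xi=qw+q'$ with $q,q'\in A_f[t]$ and $\deg_tq'<N$. Let $\mu$ be a product of powers of the $f_i$, minimal under divisibility, such that $\mu q,\mu q'\in B$. If some $f_i$ divides $\mu$, then
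$$(\mu q)w+\mu q'\equiv0\pmod{f_i}.$$
By (8), $f_i$ then divides both $\mu q$ and $\mu q'$, contrary to minimality. So $q\in B$ and $q'\in B_{N-1}$.

Thus $B=wB\oplus B_{N-1}$. Induction on the degree gives
$$B=\bigoplus_{k\ge0}B_{N-1}w^k\cong B_{N-1}\otimes_AA[w].$$
In particular, $B$ is a finite $A[w]$-module of rank $N$.

Now let $(\rho,w'):X\to S\times\mathbb C$ be any finite morphism. It is flat over the smooth locus of $S\times\mathbb C$. Computing its degree over a general point of $\Gamma_i\times\mathbb C$ gives $d_i\deg_iw'$. So its degree is divisible by every $d_i$, and hence by $N$.

Finally, suppose that $X$ is acyclic. Then $S$ is smooth by Theorem A, so the reflexive module $B_{N-1}$ is projective. Hence $B$ is projective over $A[w]$ and over $A$. A projective module over a noetherian domain that is not finitely generated is free [Ba]. Therefore $B$ is a free $A$-module. ∎

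## References

Numbered statements of [Ka] and [KS] refer to the arXiv versions.

[Ba] H. Bass, *Big projective modules are free*, Illinois J. Math. 7 (1963).

[Bo] P. Bonnet, *Surjectivity of quotient maps for algebraic $(\mathbb C,+)$-actions and polynomial maps with contractible fibres*, Transform. Groups 7 (2002).

[Br] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968).

[Da] D. Daigle, *The freeness property for locally nilpotent derivations of $k[x,y,z]$*, arXiv:2009.14800.

[DL] N. Dasgupta, A. Lahiri, *On image ideals of nice and quasi-nice derivations over a UFD*, arXiv:2302.13787.

[Fr] G. Freudenburg, *Canonical factorization of the quotient morphism for an affine $\mathbb G_a$-variety*, arXiv:1602.08786.

[Fu] T. Fujita, *On the topology of non-complete algebraic surfaces*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).

[GKMMR] R. V. Gurjar, M. Koras, K. Masuda, M. Miyanishi, P. Russell, *Affine threefolds admitting $G_a$-actions*, arXiv:1502.01849.

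[GKMR1] R. V. Gurjar, M. Koras, M. Miyanishi, P. Russell, *Affine normal surfaces with simply-connected smooth locus*, Math. Ann. 353 (2012).

[GKMR2] R. V. Gurjar, M. Koras, M. Miyanishi, P. Russell, *A homology plane of general type can have at most a cyclic quotient singularity*, arXiv:1012.4120.

[GS] R. V. Gurjar, A. R. Shastri, *On the rationality of complex homology 2-cells I, II*, J. Math. Soc. Japan 41 (1989).

[Ha] H. Hamm, *Zum Homotopietyp Steinscher Räume*, J. Reine Angew. Math. 338 (1983).

[Ka] S. Kaliman, *Free $\mathbb C_+$-actions on $\mathbb C^3$ are translations*, Invent. Math. 156 (2004); arXiv:math/0207156.

[KS] S. Kaliman, N. Saveliev, *$\mathbb C_+$-actions on contractible threefolds*, Michigan Math. J. 52 (2004); arXiv:math/0209306.

[Mi1] M. Miyanishi, *Regular subrings of a polynomial ring*, Osaka J. Math. 17 (1980).

[Mi2] M. Miyanishi, *Open Algebraic Surfaces*, CRM Monograph Series 12, Amer. Math. Soc., 2001.

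[Za] O. Zariski, *Interprétations algébrico-géométriques du quatorzième problème de Hilbert*, Bull. Sci. Math. 78 (1954).
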